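\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Fam}{\mathcal F_{A,B}}
\newcommand{\cP}{\mathcal P}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\title{Poisson spacings and central limit theorems for Frobenius angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz asked whether the gaps between the straightened Sato--Tate angles of a non-CM newform follow the Poisson law, and Kimura conjectured that they do for elliptic curves. We prove this, unconditionally, for almost all elliptic curves in a box, the primes $p\le x$ being small compared with the box. The correlations of every order are Poissonian once the supersingular primes are removed, and this removal is necessary from order three onwards. We also show that, for almost every individual curve, the number of angles in a randomly placed interval is Gaussian at every scale between the mean spacing and the full range. The main arithmetic result is an optimal mean square bound, valid for intervals of every length, for the error in the vertical Sato--Tate law summed over primes.
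\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\mathbb Q$, and write its trace of Frobenius at $p$ as $t_E(p)=2\sqrt p\cos(\pi\theta_E(p))$ with $\theta_E(p)\in[0,1]$. If $E$ has no complex multiplication, the Sato--Tate law (see \cite{CHT}, \cite{BGHT}) says that the straightened angles
\[
u_E(p):=\int_0^{\theta_E(p)}2\sin^2(\pi t)\,dt
\]
are uniformly distributed in $[0,1]$. They are expected to imitate independent uniform random points much more closely than this. In the 1990s, Katz asked, for any non-CM newform, whether the gaps between the straightened angles with $p\le x$, measured in units of $1/\pi(x)$, are exponentially distributed (see \cite[Question 1]{BS}, and \cite[p.~9]{KS} for a vertical variant). Kimura \cite{Ki} conjectured from numerical data that for elliptic curves the answer is yes, and that the distances to the further neighbours follow the corresponding Gamma laws.

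Progress on this question has concerned the pair correlation of Hecke angles in very large families. Balasubramanyam and Sinha \cite{BS} found the expected value of a localized pair correlation function over newforms of weight $k$ and level $q$ when $\log(kq)/x\to\infty$, and Mahajan and Sinha \cite{MS} studied its higher moments. For elliptic curves there is an obstacle that no enlargement of the family removes. The trace is an integer, so the angle at $p$ takes only $O(\sqrt p)$ values. Birch \cite{Bi} showed that its distribution over the curves modulo $p$ tends to the Sato--Tate measure. The discrepancy is $O(p^{-1/4})$ (\cite{BaSh}, \cite{MP}), and equidistribution persists in intervals of length $p^{-1/2+\eps}$ (\cite{DKS}; see also \cite{BZ}). It must fail below length $p^{-1/2}$, whereas Katz's question concerns length $(\log x)/x$.

The distribution at a single prime is also the obstacle to central limit theorems for sharp counts, which Baier and Prabhu \cite{BP} obtained under unproved hypotheses. Pai, Sinha and Thakkar \cite{PST}, improving on \cite{BPS}, proved an unconditional central limit theorem for smooth statistics. They explain in \cite[Section 7]{PST} that their method would need discrepancy bounds of square-root strength to treat even a fixed interval.

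In this article we show that the irregularities at individual primes cancel in the sum over $p\le x$, at every scale, and we deduce Poisson and Gaussian laws for almost all curves. No form of the Riemann hypothesis is used.

\subsection{Poisson spacings for Frobenius angles}

For $A,B\ge1$, let $\Fam$ be the family of curves $E:Y^2=X^3+aX+b$ with $a,b\in\Z$, $|a|\le A$, $|b|\le B$ and $4a^3+27b^2\ne0$. We write $\langle\cdot\rangle$ for the average over $\Fam$. As in \cite{PST}, we define $t_E(p)$ at every prime to be $p+1$ minus the number of projective points of this equation over $\F_p$, and we often impose the growth condition
\begin{equation}\label{growth}
\frac{\log A}{\log x}\to\infty,\qquad \frac{\log B}{\log x}\to\infty\qquad(x\to\infty).
\end{equation}
Throughout, $N=\pi(x)$. Arrange the numbers $u_E(p)$, $p\le x$, as $v_1\le\dots\le v_N$, and put
\[
\mathcal D_r(E,x):=\sup_{s_1,\dots,s_r\ge0}\Bigl|\frac1N\#\{i\le N-r:\ N(v_{i+j}-v_{i+j-1})\le s_j\text{ for }1\le j\le r\}-\prod_{j=1}^r(1-e^{-s_j})\Bigr|.
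\]

\begin{theorem}\label{gaps}
Fix $r\ge1$ and $\eps>0$. There is a constant $C=C(r,\eps)$ such that, for all $A,B\ge1$ and $y\ge2$, all but $O_{r,\eps}(y^{-1/100}|\Fam|)$ curves $E\in\Fam$ satisfy
\[
\mathcal D_r(E,x)\le\eps\quad\text{for every $x$ with }y\le x\le\min(A,B)^{1/C}.
\]
In particular, $\langle\mathcal D_r(E,x)\rangle\to0$ under \eqref{growth}.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The case $r=1$ answers Katz's question for almost all curves in these boxes. For general $r$, consecutive gaps are asymptotically independent exponential variables. Adding them gives Kimura's Gamma laws.
\item The theorem describes the gaps of each curve outside the exceptional set, and not merely their average over the family. The growth condition is the one used for smooth statistics in \cite{PST}.
\item On average only $O(\log\log x)$ primes $p\le x$ have bad reduction, so our convention at these primes is immaterial.
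\end{enumerate}
\end{remark}

\subsection{Correlations of Frobenius angles}

For $n\ge2$ and a compactly supported Lipschitz function $f:\R^{n-1}\to\R$, put
\[
R_n(f;E,x):=\frac1N\sum f\bigl(N(u_E(p_2)-u_E(p_1)),\dots,N(u_E(p_n)-u_E(p_1))\bigr),
\]
the sum running over $n$-tuples of distinct primes $p_i\le x$ with $t_E(p_i)\ne0$. Define $R_n^{\rm all}(f;E,x)$ in the same way without the condition $t_E(p_i)\neq0$.

\begin{theorem}\label{corr}
Fix $n\geq 2$ and $f$, and let $A,B\ge x^{2n+1}$ with $x$ large.
\begin{enumerate}
\item[(a)] We have $\bigl\langle|R_n(f;E,x)-\int f|^2\bigr\rangle\ll x^{-1/40}$.
\item[(b)] If $n=2$, then $\bigl\langle|R_2^{\rm all}(f;E,x)-\int f|\bigr\rangle\ll1/\log x$.
\item[(c)] If $n\ge3$, $f\ge0$ and $f(0)>0$, then $\langle R_n^{\rm all}(f;E,x)\rangle\gg x^{n/2-1}(\log x)^{1-n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) gives the Poissonian pair correlation on the whole of $[0,1]$, in a family of size polynomial in $x$. Part (c) reflects the supersingular primes, whose angles all equal $1/2$. They are too few to affect the gaps or the pair correlation, but they dominate the mean of every higher correlation.
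\end{remark}

\subsection{A CLT at every intermediate scale}

Fix an interval $J=[u_0,u_1]$ with $0<u_0<u_1<1$. For $\ell>0$, write $I_u=(u,u+\ell]$ and $\lambda=\ell N$, and define
\[
Z_E(u):=\frac{\#\{p\le x:\ u_E(p)\in I_u\}-\lambda}{\sqrt\lambda}.
\]

\begin{theorem}\label{clt}
Assume \eqref{growth}, and let $\ell=\ell(x)$ satisfy $\ell\to0$ and $\ell\pi(x)\to\infty$. For each $\eps>0$, all but $o(|\Fam|)$ curves $E\in\Fam$ satisfy
\[
\sup_{s\in\R}\Bigl|\frac{|\{u\in J:Z_E(u)\le s\}|}{|J|}-\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-t^2/2}dt\Bigr|\le\eps
\quad\text{and}\quad
\Bigl|\frac1{|J|}\int_JZ_E(u)^2du-1\Bigr|\le\eps .
\]
\end{theorem}

\begin{remark}
The count is sharp, it is centred at the Sato--Tate prediction, and the Gaussian law holds for one curve at a time. The two conditions on $\ell$ would be needed even for independent uniform points.
\end{remark}

\subsection{General framework}

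Let $\rho_p$ be the distribution of $u_E(p)$ when $(a,b)$ is uniform in $\F_p^2$, and put $M_x=\sum_{p\le x}\rho_p$. By the Chinese remainder theorem, the angles at any bounded number of primes are nearly independent. The theorems above therefore reduce to comparing $M_x$ with $\pi(x)$ times Lebesgue measure. This comparison is our main arithmetic result.

\begin{theorem}\label{arith}
Let $x\ge2$.
\begin{enumerate}
\item[(a)] If $F:[0,1]\to\mathbb C$ has $|F|\le1$ and Lipschitz constant at most $x$, then
\[
\int F\,dM_x=\pi(x)\int_0^1F(u)\,du+O(x^{59/60}).
\]
\item[(b)] Uniformly for $0<\ell\le(1-u_1)/2$,
\[
\int_J\bigl|M_x(I_u)-\ell\pi(x)\bigr|^2du\ll_J\frac{\ell x}{(\log x)^2}.
\]
\end{enumerate}
\end{theorem}

Part (b) says that the bias in a typical interval is smaller than the Poisson standard deviation $\sqrt{\ell\pi(x)}$ by a factor $\sqrt{\log x}$, whatever the length of the interval. As a bound uniform in $\ell$, it is best possible. Indeed, $M_x$ has an atom of mass $\asymp\sqrt x/\log x$ at $1/2$. If $1/2$ is interior to $J$ and $\ell\sqrt x$ is small, this atom alone contributes $\gg\ell x/(\log x)^2$.

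\subsection{Organization of the article}

Section \ref{frame} derives the Poisson and Gaussian laws from three conditions on the measures $\rho_p$. Section \ref{class} expresses these measures through class numbers. Section \ref{micro} proves Theorem \ref{arith}(a), and with it Theorems \ref{gaps} and \ref{corr}. Section \ref{meso} proves Theorem \ref{arith}(b) and Theorem \ref{clt}. Section \ref{scope} describes what remains open, and Section \ref{notation} lists the notation.

\subsection{Acknowledgments}

The separation of the argument into independence at distinct primes and equidistribution on average follows \cite{PST}. Averaging over boxes by means of class numbers goes back to \cite{FM}. The passage from correlations to gaps is standard (\cite{KS}, \cite{KR}). The Dirichlet series of Section \ref{class} is Zagier's \cite{Za}, and its connection with Kloosterman sums is familiar from work on prime geodesics (\cite{By}, \cite{SY}). At the end of Section \ref{meso} we use Wiener's majorant argument and an averaging device of Saffari and Vaughan \cite{SV}.

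\section{From equidistribution to Poisson and Gaussian laws}\label{frame}

\begin{setup}
In this section $u_E(p)\in[0,1]$ may be any function of $(a,b)$ modulo $p$. Define $\rho_p$ and $M_x$ as above, and let $\rho_p'$ and $M_x'$ be their restrictions to $[0,1]\setminus\{1/2\}$. The sum $R_n$ is taken over primes with $u_E(p)\ne1/2$. We allow $n=1$, with $f=1$, $\int f=1$ and $R_1=N^{-1}\#\{p\le x:u_E(p)\neq1/2\}$. The symbol $\E$ denotes expectation when the residues of $(a,b)$ at distinct primes are independent and uniform. We consider three conditions.
\begin{enumerate}
\item[\bf(C1)] {\bf Non-concentration.} Every interval $I$ has $\rho_p(I)\le|I|+O(p^{-1/4})$. If $|I|\le1/N$, then $M_x'(I)\ll(\log x)^5$.
\item[\bf(C2)] {\bf Equidistribution at the mean spacing.} Theorem \ref{arith}(a) holds with $M_x'$ in place of $M_x$.
\item[\bf(C3)] {\bf Small bias.} For the given $\ell=\ell(x)$, we have $\int_J|M_x(I_u)-\lambda|^2du=o(\lambda)$.
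\end{enumerate}
\end{setup}

\begin{lemma}\label{crt}
Let $q\le\min(A,B)$ be squarefree, and let $\Phi\ge0$ depend only on $(a,b)$ modulo $q$. Then $\langle\Phi\rangle=\bigl(1+O(q/\min(A,B))\bigr)\E\Phi$.
\end{lemma}

\begin{proof}
Each class modulo $q$ contains $(2A/q+O(1))(2B/q+O(1))$ points of the box. Of these, $O(A/q)$ have $4a^3+27b^2=0$, because $a$ then determines $b$ up to sign.
\end{proof}

\subsection{Correlations and gaps}

\begin{prop}\label{gencorr}
Under {\rm(C1)} and {\rm(C2)}, the estimate of Theorem \ref{corr}(a) holds for every $n\ge1$.
\end{prop}

\begin{proof}
We may assume $f\ge0$. Let $\mathcal L$ stand for a fixed power of $\log x$, not always the same. The function $\Phi(v_1,\dots,v_n)=f(N(v_2-v_1),\dots,N(v_n-v_1))$ vanishes unless the $v_i$ lie within $O(1/N)$ of each other.

\smallskip\noindent{\bf Step 1 (The mean).} By independence,
\[
\E R_n=\frac1N\sum_{p_i\le x\text{ distinct}}\int\Phi\,d\rho'_{p_1}\cdots d\rho'_{p_n}.
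\]
By (C1), tuples with a repeated prime would add $\ll\mathcal LN^{-1}\sum_{p\le x}(N^{-1}+p^{-1/4})\ll x^{-1/4}\mathcal L$. Up to this error, $\E R_n$ is $N^{-1}\int\Phi\,dM_x'\cdots dM_x'$. Integrate $\Phi$ in all variables but one, each against either $M_x'$ or $N\,dv$. By (C1), the result has size $O(\mathcal L)$ and Lipschitz constant $O(N\mathcal L)$. Hence (C2) allows us to replace the factors $M_x'$ by $N\,dv$ one at a time. Since $N^{n-1}\int_{[0,1]^n}\Phi=\int f+O(1/N)$, we obtain $\E R_n=\int f+O(x^{-1/60}\mathcal L)$.

\smallskip\noindent{\bf Step 2 (The variance).} Terms of $R_n$ indexed by disjoint tuples are independent. Two tuples that share a prime contribute to $R_n^2$ only if all their angles lie within $O(1/N)$ of each other. By (C1), the expected number of such pairs of tuples is $O(N\mathcal L)$. Thus $\E R_n^2\le(\E R_n)^2+O(\mathcal L/N)$.

\smallskip\noindent{\bf Step 3 (The box).} Each term of $R_n$ or $R_n^2$ is nonnegative and depends on at most $2n$ primes. Lemma \ref{crt} gives $\langle R_n^j\rangle=(1+O(1/x))\E R_n^j$ for $j=1,2$. Therefore $\langle|R_n-\int f|^2\rangle\ll x^{-1/30}\mathcal L$.
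\end{proof}

The definitions of $\mathcal D_r$ and $R_n$ make sense for any finite multiset of real numbers.

\begin{lemma}\label{palm}
Consider a sequence of multisets $\mathcal U$ with $|\mathcal U|\to\infty$, together with submultisets $\mathcal U'$ and numbers $N'\sim|\mathcal U|$. Suppose that the correlations of $\mathcal U'$, formed with $N'$ in place of $N$, tend to $\int f$ for every $n\ge1$ and every $f$. Then $\mathcal D_r(\mathcal U)\to0$.
\end{lemma}

\begin{proof}
The case $n=1$ gives $|\mathcal U'|\sim N'$. Choose an element $v$ of $\mathcal U'$ uniformly, and form the point process of the numbers $N'(v'-v)$, where $v'$ runs over the other elements of $\mathcal U'$. Its $(n-1)$-th factorial moment measure is $1+o(1)$ times the $n$-th correlation. By the method of moments, it converges to the Poisson process of intensity one. That process almost surely has no point at $0$, and its successive gaps to the right of $0$ are independent exponential variables. So the empirical law of $r$ consecutive gaps of $\mathcal U'$ converges to the product of $r$ exponential laws. Inserting the remaining $o(N')$ points alters only $o(N')$ blocks of $r$ consecutive gaps. The limiting distribution function is continuous, so the convergence is uniform.
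\end{proof}

\begin{prop}\label{gengaps}
Under {\rm(C1)} and {\rm(C2)}, the conclusion of Theorem \ref{gaps} holds.
\end{prop}

\begin{proof}
Choose a sequence of test functions $f_i$, of orders $n_i$, that determines vague convergence in every order and includes the case $n=1$. Put $x_j=j^{100}$, so that $\pi(x_{j+1})\sim\pi(x_j)$. There is an integer $k=k(r,\eps)$ with the following property: if $j\ge k$, $x_j\le x<x_{j+1}$, and
\begin{equation}\label{finite}
\Bigl|R_{n_i}(f_i;E,x_j)-\int f_i\Bigr|\le\frac1k\qquad(1\le i\le k),
\end{equation}
then $\mathcal D_r(E,x)\le\eps$. Otherwise a sequence of counterexamples with $k\to\infty$ would contradict Lemma \ref{palm}, applied with $\mathcal U'$ the angles different from $1/2$ at primes $p\le x_j$, and $N'=\pi(x_j)$.

Take $C=1+2\max_{i\le k}n_i$. If $x_j\le\min(A,B)^{1/C}$, then by Proposition \ref{gencorr} and Chebyshev's inequality, \eqref{finite} fails for a proportion $O(j^{-5/2})$ of the curves. Summing over the $j$ with $x_{j+1}>y$ gives $O(y^{-3/200})$. This proves the assertion for $y\ge x_k$, and for smaller $y$ it is trivial.
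\end{proof}

\subsection{Gaussian laws}

\begin{prop}\label{genclt}
Under {\rm(C1)} and {\rm(C3)}, the conclusion of Theorem \ref{clt} holds.
\end{prop}

\begin{proof}
Put $m(u)=M_x(I_u)$ and $Z_E^*(u)=Z_E(u)-(m(u)-\lambda)/\sqrt\lambda$. By (C3), $Z_E-Z^*_E$ tends to $0$ in $L^2(J)$, so it suffices to treat $Z^*_E$. Let $J'=\{u\in J:|m(u)-\lambda|\le\sqrt\lambda\}$. By (C3) again, $|J\setminus J'|=o(1)$ and $\int_{J\setminus J'}m=o(\lambda)$.

For $u,u'\in J'$ and any $p_0\geq 2$, condition (C1) gives
\[
\sum_{p\le x}\rho_p(I_u)\rho_p(I_{u'})\le p_0+\bigl(\ell+O(p_0^{-1/4})\bigr)m(u).
\]
Taking $p_0=\sqrt\lambda$ shows that this sum is $o(\lambda)$. Suppose that $|u-u'|>\ell$. In the independent model, the vector $(Z^*_E(u),Z^*_E(u'))$ then has mean zero, and its covariance matrix tends to the identity. Its joint cumulants of order $k\ge3$ are
\[
\ll_k\lambda^{-k/2}\sum_{p\le x}\bigl(\rho_p(I_u)+\rho_p(I_{u'})\bigr)\ll\lambda^{1-k/2}.
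\]
Its mixed moments therefore tend, uniformly, to those of two independent standard Gaussians. The pairs with $|u-u'|\le\ell$ have measure $o(1)$, and their mixed moments are bounded, by the Cauchy--Schwarz inequality. Writing $\gamma_k$ for the $k$-th Gaussian moment, we obtain
\[
\E\Bigl(\frac1{|J|}\int_{J'}Z_E^*(u)^kdu-\gamma_k\Bigr)^2\to0\quad(k\ge1),
\qquad
\E\int_{J\setminus J'}Z_E^*(u)^2du\le\frac1\lambda\int_{J\setminus J'}m\to0.
\]
A product of $j$ values of $Z_E^*$ expands into $N^j$ bounded terms, each depending on at most $j$ primes. By Lemma \ref{crt} and \eqref{growth}, both limits remain true with $\langle\cdot\rangle$ in place of $\E$. The proposition follows from Chebyshev's inequality and the method of moments.
\end{proof}

\section{Measures arising from class numbers}\label{class}

We return to Frobenius angles and use the variable $c=\cos\pi\theta$. The Sato--Tate measure is then $d\ST=\frac2\pi\sqrt{1-c^2}\,dc$ on $[-1,1]$, and $u_E(p)=\Psi(t_E(p)/2\sqrt p)$ with $\Psi(c)=\ST([c,1])$. The map $\Psi$ has Lipschitz constant less than $1$, and is bi-Lipschitz on compact subsets of $(-1,1)$. For $p\ge5$, put
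\[
\nu_p:=\frac1{2p}\sum_{t^2<4p}H(4p-t^2)\,\delta_{t/2\sqrt p},
\]
where $H$ is the Hurwitz class number. Let $U_k$ be the Chebyshev polynomials of the second kind, which are orthonormal for $\ST$. Let $\mathcal B_k$ be the Hecke basis of $S_k(\mathrm{SL}_2(\Z))$, with eigenvalues $a_f(p)$ normalized so that Deligne's bound reads $|a_f(p)|\le2$.

\begin{prop}\label{known} The following facts are known.
\begin{enumerate}
\item[(i)] {\rm(Deuring; see \cite{Bi}.)} The measure $\nu_p$ is the distribution of $t_E(p)/2\sqrt p$ over the $p^2-p$ nonsingular pairs $(a,b)\in\F_p^2$. In particular it is a symmetric probability measure, and $\rho_p-\Psi_*\nu_p$ has total variation $O(1/p)$.
\item[(ii)] {\rm(The Eichler--Selberg trace formula; see \cite{Bi}, \cite{PST}.)} For even $k\ge2$,
\[
\int U_k\,d\nu_p=-p^{-1/2}\sum_{f\in\mathcal B_{k+2}}a_f(p)-p^{-1-k/2}.
\]
\item[(iii)] {\rm(\cite{BaSh}, \cite{MP}.)} Uniformly over intervals $I$, we have $\nu_p(I)=\ST(I)+O(p^{-1/4})$.
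\item[(iv)] {\rm(\cite{FM}.)} For $x\ge5$, we have $\sum_{5\le p\le x}\nu_p(\{0\})\asymp\sqrt x/\log x$.
\end{enumerate}
\end{prop}

For a discriminant $D<0$, let $r_n(D)=\#\{b\bmod2n:b^2\equiv D\bmod4n\}$. Write $D=D_0k^2$ with $D_0$ fundamental. By \cite{Za} (see also \cite[Section 2]{SY}),
\begin{equation}\label{zagier}
L(s,D):=\frac{\zeta(2s)}{\zeta(s)}\sum_{n\ge1}\frac{r_n(D)}{n^s}=L(s,\chi_{D_0})\sum_{d\mid k}\frac{\mu(d)\chi_{D_0}(d)}{d^s}\sigma_{1-2s}(k/d),
\end{equation}
and $H(|D|)=\pi^{-1}\sqrt{|D|}\,L(1,D)$. Hence $L(1,D)\ll(\log|D|)^2$, and
\begin{equation}\label{nuL}
\int F\,d\nu_p=\frac1{2\sqrt p}\sum_{t^2<4p}L(1,t^2-4p)\,G\Bigl(\frac t{2\sqrt p}\Bigr),\qquad G(c)=\frac2\pi\sqrt{1-c^2}\,F(c).
\end{equation}

The substitution $b=2y+t$ shows that $r_n(t^2-4m)$ counts the solutions of $y^2+ty+m\equiv0\bmod n$. Detecting this congruence by additive characters gives $r_n=\sum_{q\mid n}\beta_q$, where
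\begin{equation}\label{beta}
\beta_q(t^2-4m)=\frac1q\sums_{h\bmod q}\ \sum_{y\bmod q}e\Bigl(\frac{h(y^2+ty+m)}q\Bigr)=\frac1q\sum_{j\bmod q}S(j^2,m;q)\,e\Bigl(\frac{jt}q\Bigr).
\end{equation}
Here $S$ is the Kloosterman sum, and the second equality comes from the substitution $j=hy$. The sum over $y$ has modulus at most $\sqrt{2q}$, so $|\beta_q|\le\sqrt{2q}$. Moreover $\sum_q\beta_q(D)q^{-s}=L(s,D)/\zeta(2s)$.

Fix a smooth function $\omega:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
L_Q(D):=\zeta(2)\sum_{q\ge1}\frac{\beta_q(D)}q\,\omega(q/Q),
\]
so that $L_{1/2}=0$.

\begin{lemma}\label{trunc}
For $X\ge1$ and $Q\ge1/2$,
\[
\sum_{-4X\le D<0}|L(1,D)-L_Q(D)|^4\ll_\eps X^{1+\eps}Q^{-2}.
\]
\end{lemma}

\begin{proof}
The Mellin transform $\tilde\omega(s)$ decays rapidly on vertical lines. Its only pole is at $0$, and is simple with residue $1$. Mellin inversion and a shift of contour give
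\[
L_Q(D)-L(1,D)=\frac{\zeta(2)}{2\pi i}\int_{(-1/2)}\frac{L(1+s,D)}{\zeta(2+2s)}\,\tilde\omega(s)Q^sds.
\]
On this line, $1/\zeta(2+2s)\ll\log(2+|s|)$, and \eqref{zagier} gives $L(1+s,D)\ll k^\eps|L(1+s,\chi_{D_0})|$. Heath-Brown \cite[Theorem 2]{HB} proved that
\[
\sum_{|D_0|\le X}|L(\tfrac12+i\tau,\chi_{D_0})|^4\ll(X(1+|\tau|))^{1+\eps}.
\]
Apply H\"older's inequality to the integral, and sum over $D_0$ and then $k$.
\end{proof}

\begin{lemma}\label{noncon}
For every interval $I\subseteq[-1,1]$,
\[
\sum_{5\le p\le x}\nu_p(I\setminus\{0\})\ll(1+x\ST(I))(\log x)^4.
\]
\end{lemma}

\begin{proof}
Let $w_I=\sup_I\sqrt{1-c^2}$. By concavity, $w_I|I|\ll\ST(I)$. For $X/2<p\le X\le x$, each atom of $\nu_p$ in $I$ has mass $\ll w_IX^{-1/2}(\log x)^2$. For a given $t\ne0$, the $p$ in this range with $t/2\sqrt p\in I$ lie in an interval of length $\ll|I|X^{3/2}/|t|$. Summing over $0<|t|\le2\sqrt X$ gives total mass $\ll w_I(1+X|I|)(\log x)^3$. Now sum over dyadic $X$.
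\end{proof}

Lemma \ref{noncon} and Proposition \ref{known}(i), (iii) establish (C1).

\section{Equidistribution at the mean spacing}\label{micro}

The atoms of $\nu_p$ are the quotients $t/2\sqrt p$. After a Mellin transform, the sums over $t$ and $p$ separate. We bound the first by subconvexity and the second by a mean value theorem.

\begin{prop}\label{lip}
Let $\cP$ be any set of primes in $[5,x]$. If $F:[-1,1]\to\mathbb C$ has $|F|\le1$ and Lipschitz constant at most $x$, then
\[
\sum_{p\in\cP}\int F\,d(\nu_p-\ST)\ll x^{59/60}.
\]
\end{prop}

\begin{proof}
\noindent{\bf Step 1 (Smoothing and truncation).} By symmetry we may take $F$ even. Put $Q=x^{1/26}$, and discard the primes $p\le2Q$ at a cost $O(Q)$. In the function $G$ of \eqref{nuL}, replace $\sqrt{1-c^2}$ by $\max(\sqrt{1-c^2}-x^{-1/2},0)$, which has Lipschitz constant at most $x^{1/2}$, and then mollify. This produces an even function $G_1\in C_c^\infty(-1,1)$ with
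\[
G_1-G\ll x^{-1/2},\qquad G_1\ll1,\qquad G_1'\ll x.
\]
Replacing $G$ by $G_1$ and dropping the terms $t=0$ costs $O(x^{1/2+\eps})$. Next replace $L(1,t^2-4p)$ by $L_Q(t^2-4p)$. Since $p^{-1/2}<2/t$, Lemma \ref{trunc} and H\"older's inequality bound the resulting error by
\[
\sum_{1\le t\le2\sqrt x}\frac1t\sum_{t^2/4<p\le x}|L(1,t^2-4p)-L_Q(t^2-4p)|\ll x^{1+\eps}Q^{-1/2}.
\]
It remains to compare $2|\cP|\int_0^1G_1$ with
\begin{equation}\label{remain}
\zeta(2)\sum_{q<2Q}\frac{\omega(q/Q)}q\sum_{r\bmod q}\ \sum_{p\in\cP}\frac{\beta_q(r^2-4p)}{\sqrt p}\sum_{\substack{t\ge1\\t\equiv r\ (q)}}G_1\Bigl(\frac t{2\sqrt p}\Bigr).
\end{equation}

\smallskip\noindent{\bf Step 2 (The main term).} Let $\tilde G_1(s)=\int_0^\infty G_1(c)c^{s-1}dc$, and let $\zeta_{r,q}(s)=\sum t^{-s}$, summed over $t\ge1$ with $t\equiv r\bmod q$. Mellin inversion and a shift past the pole at $s=1$ give
\[
\frac1{\sqrt p}\sum_{\substack{t\ge1\\t\equiv r\ (q)}}G_1\Bigl(\frac t{2\sqrt p}\Bigr)=\frac2q\int_0^1G_1+\frac1{2\pi i}\int_{(1/2)}\tilde G_1(s)\zeta_{r,q}(s)2^sp^{(s-1)/2}ds.
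\]
By \eqref{beta}, $\sum_{r\bmod q}\beta_q(r^2-4p)=S(0,p;q)=\mu(q)$, because $p>q$. Also $\zeta(2)\sum_q\mu(q)q^{-2}\omega(q/Q)=1+O(1/Q)$. The first terms therefore contribute $2|\cP|\int_0^1G_1+O(x/Q)$ to \eqref{remain}.

\smallskip\noindent{\bf Step 3 (The integrals).} Let $s=\frac12+i\tau$ with $T\le1+|\tau|\le2T$. If $d=(r,q)$, then $\zeta_{r,q}(s)$ is $d^{-s}$ times an average of the terms $\bar\chi(r/d)L(s,\chi)$ over $\chi$ modulo $q/d$. The Weyl bound $L(\frac12+i\tau,\chi)\ll(q(1+|\tau|))^{1/6+\eps}$ of \cite{PY} gives $\zeta_{r,q}(s)\ll(qT)^{1/6+\eps}$. Plancherel's theorem, applied to $G_1(c)$ and to $cG_1'(c)$, and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} give, over this range of $\tau$,
\[
\int|\tilde G_1(s)|^2d\tau\ll\min\Bigl(1,\frac{x^2}{T^2}\Bigr),\qquad
\int\Bigl|\sum_{p\in\cP}\beta_q(r^2-4p)p^{(s-1)/2}\Bigr|^2d\tau\ll(T+x)\,qx^{1/2}.
\]
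By the Cauchy--Schwarz inequality, the integrals contribute to \eqref{remain}
\[
\ll\sum_{q<2Q}\ \sum_{T\text{ dyadic}}(qT)^{1/6+\eps}\min\Bigl(1,\frac xT\Bigr)(T+x)^{1/2}q^{1/2}x^{1/4}\ll Q^{5/3}x^{11/12+2\eps}.
\]
With $Q=x^{1/26}$, every error is $O(x^{51/52+2\eps})$.
\end{proof}

\subsection{Proofs of Theorems \ref{gaps}, \ref{corr} and \ref{arith}(a)}

Proposition \ref{lip}, applied to $F\circ\Psi$, and Proposition \ref{known}(i) give Theorem \ref{arith}(a). By Proposition \ref{known}(iv), the atom $m_0=M_x(\{1/2\})$ satisfies $m_0\asymp\sqrt x/\log x$. So (C2) holds, and Propositions \ref{gencorr} and \ref{gengaps} give Theorem \ref{corr}(a) and Theorem \ref{gaps}.

By (C1) and Lemma \ref{crt},
\[
\langle|R_2^{\rm all}-R_2|\rangle\ll\frac{m_0(m_0+(\log x)^5)}N\ll\frac1{\log x},
\]
which proves Theorem \ref{corr}(b). The expected number of $n$-tuples of distinct primes $p_i\le x$ with all $t_E(p_i)=0$ is $m_0^n+O(m_0^{n-1})$. Each contributes $f(0)/N$ to $R_n^{\rm all}$, and Lemma \ref{crt} gives part (c). \qed

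\section{Equidistribution in mean square at every scale}\label{meso}

We deduce Theorem \ref{arith}(b) from the following bound for Weyl sums.

\begin{prop}\label{weyl}
Fix a nonnegative $\phi\in C_c^\infty(-1,1)$. Let $X\geq5$, let $\cP$ be the set of primes $p\ge5$ in $(X/2,X]$, and put
\[
\Delta=\sum_{p\in\cP}(\nu_p-\ST),\qquad W(\xi)=\int\phi(c)e(\xi c)\,d\Delta(c),\qquad V=\frac X{(\log X)^2}.
\]
Then $\int_{-K}^K|W(\xi)|^2d\xi\ll_\phi KV$ for every $K\ge1$.
\end{prop}

We may assume that $X$ is large. Put $\delta=1/1000$. We treat separately the ranges $K\le X^\delta$, $X^\delta\le K\le X^{1-\delta}$ and $K\ge X^{1-\delta}$.

\subsection{Large sieve inequalities}

Gallagher's lemma \cite[Lemma 1]{Ga} states that, for real $y_n$ and $T>0$,
\begin{equation}\label{gal}
\int_{-T}^T\Bigl|\sum_nc_ne(vy_n)\Bigr|^2dv\ll T^2\int_\R\Bigl|\sum_{y<y_n\le y+1/(2T)}c_n\Bigr|^2dy.
\end{equation}
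Let $(c_n)$ be supported in an interval of length $Y\ge1$. The additive large sieve \cite[Chapter 7]{IK} is
\begin{equation}\label{als}
\sum_{q\le z}\ \sums_{h\bmod q}\Bigl|\sum_nc_ne(hn/q)\Bigr|^2\ll(Y+z^2)\sum_n|c_n|^2.
\end{equation}
If $(c_n)$ is moreover supported on primes exceeding $z$, the inequality of Bombieri and Davenport \cite[Th\'eor\`eme 8]{Bo} gives, for primitive characters,
\begin{equation}\label{bd}
\sum_{d\le z}\log\frac zd\ \sums_{\chi\bmod d}\Bigl|\sum_nc_n\chi(n)\Bigr|^2\ll(Y+z^2)\sum_n|c_n|^2.
\end{equation}
Finally, we need the following case of the large sieve of Thorner and Zaman \cite[Theorem 4.2]{TZ}:
\begin{equation}\label{tz}
\sum_{k\le X^{1/700}}\ \sum_{f\in\mathcal B_k}\Bigl|\sum_{p\in\cP}c_pa_f(p)\Bigr|^2\ll\frac X{\log X}\sum_{p\in\cP}|c_p|^2.
\end{equation}
In their notation, take $n=2$, $F=\mathbb Q$, $T=\epsilon=1$, $Q=X^{1/300}$ and $z=X^{1/20}$. A form of weight $k$ has analytic conductor $\asymp k^2$, and $|\mathfrak F_2(Q)|\ll Q^5$, so their secondary term is $\ll Q^{12}z^{11}<X^{3/5}$.

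\subsection{Low frequencies}

Let $K\le X^\delta$, and put $d_k=\int U_k\,d\Delta$. Then $d_k=0$ if $k=0$ or $k$ is odd. Proposition \ref{known}(ii), Deligne's bound and $|\mathcal B_k|\ll k$ give $d_k\ll k\sqrt V$ for all $k$. By the Cauchy--Schwarz inequality and \eqref{tz} with $c_p=p^{-1/2}$,
\[
\sum_{k\le20K}|d_k|^2\ll1+K\sum_{k\le20K+2}\ \sum_{f\in\mathcal B_k}\Bigl|\sum_{p\in\cP}\frac{a_f(p)}{\sqrt p}\Bigr|^2\ll KV.
\]
Expanding $\phi(c)e(\xi c)$ in the polynomials $U_k$, we have $W(\xi)=\sum_kb_k(\xi)d_k$, where
\[
b_k(\xi)=\frac2\pi\int_0^\pi\phi(\cos\vartheta)e(\xi\cos\vartheta)\sin((k+1)\vartheta)\sin\vartheta\,d\vartheta.
\]
For $|\xi|\le K$ and $k>20K$, the phases $2\pi\xi\cos\vartheta\pm(k+1)\vartheta$ have derivative at least $k/2$ in modulus, and higher derivatives $O(k)$. Integration by parts gives $b_k(\xi)\ll k^{-3}$, so these $k$ contribute $O(\sqrt V)$ to $W(\xi)$. The remaining terms form the Fourier transform of the measure $\phi\sum_{k\le20K}d_kU_k\,d\ST$. By Plancherel's theorem, their square integral is $\ll\sum_{k\le20K}|d_k|^2\ll KV$. This proves Proposition \ref{weyl} for $K\le X^\delta$.

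\subsection{Intermediate frequencies}

Let $X^\delta\le K\le X^{1-\delta}$. By dyadic summation it suffices to prove that $\|W\|_K^2\ll KV$, where $\|\cdot\|_K$ is the $L^2$ norm on $K\le|\xi|\le2K$. Put
\[
Y=X/K,\qquad U=K/\sqrt X,\qquad\eta=\delta/40,\qquad w(c)=\frac2\pi\sqrt{1-c^2}\,\phi(c).
\]
For $Q=1,2,4,\dots$, let
\[
\Lambda_Q(D)=L_Q(D)-L_{Q/2}(D)=\sum_{Q/2<q<2Q}\frac{\kappa_q}q\beta_q(D),\qquad|\kappa_q|\le\zeta(2),
\]
and define
\[
W_Q(\xi)=\sum_{p\in\cP}\frac1{2\sqrt p}\sum_t\Lambda_Q(t^2-4p)\,w\Bigl(\frac t{2\sqrt p}\Bigr)e\Bigl(\frac{\xi t}{2\sqrt p}\Bigr).
\]
Since $w$ is smooth and $|\xi|\ge X^\delta$, the contribution of $\ST$ to $W(\xi)$ is $O(1)$. Lemma \ref{trunc} gives $L(1,D)-L_Q(D)\ll X^{1/4+\eps}Q^{-1/2}$ for $|D|\le4X$. So \eqref{nuL} yields
\begin{equation}\label{decomp}
W(\xi)=\sum_{Q<2X^2}W_Q(\xi)+O(X^{1/3})\qquad(K\le|\xi|\le2K).
\end{equation}
We use one argument for small moduli and another for large moduli.

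\begin{lemma}\label{small}
Let $Q\le\sqrt YX^\eta$. If $UQ\le1/6$, then $\|W_Q\|_K\ll1$. In all cases,
\[
\|W_Q\|_K^2\ll1+KV\Bigl(\frac1{UQ}+\frac1{Q^{1/3}}\Bigr)\Bigl(1+\frac{Q^2X^{2\eta}}Y\Bigr).
\]
\end{lemma}

\begin{proof}
\noindent{\bf Step 1 (Poisson summation).} By \eqref{beta} and Poisson summation in $t$,
\[
W_Q(\xi)=\sum_q\frac{\kappa_q}{q^2}\sum_{j\in\Z}\sum_{p\in\cP}S(j^2,p;q)\int w(c)\,e\Bigl(\xi c+\frac{2cj\sqrt p}q\Bigr)dc.
\]
Unless $U/4\le|j|/q\le3U$, we have $|\xi+2j\sqrt p/q|\gg K+|j|\sqrt p/q$. By the rapid decay of $\hat w$, such terms contribute $O(X^{-10})$ in total. The remaining $j$ satisfy $1\le|j|<6UQ$, which proves the first assertion.

Apply Plancherel's theorem in $\xi$. Then apply the Cauchy--Schwarz inequality to the sum over the remaining pairs $(q,j)$, using $\sum_{q,j}q/\varphi(q)\ll UQ^2$. After the substitution $v=2cj/q$, for which $dc\le2\,dv/U$, we get
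\begin{equation}\label{afterCS}
\|W_Q\|_K^2\ll1+\frac1{Q^2}\int_{-6U}^{6U}\sum_{Q/2<q<2Q}\frac{\varphi(q)}q\sum_{|j|<6UQ}\Bigl|\sum_{p\in\cP}S(j^2,p;q)e(v\sqrt p)\Bigr|^2dv.
\end{equation}

\smallskip\noindent{\bf Step 2 (Completing the sum over $j$).} If three distinct integers have congruent squares modulo $q$, then $q$ divides their Vandermonde determinant. They therefore span an interval of length at least $q^{1/3}$. It follows that $j^2$ takes each value modulo $q$ at most $O(1+UQ^{2/3})$ times in \eqref{afterCS}.

Write $P(\chi,v)=\sum_{p\in\cP}\chi(p)e(v\sqrt p)$, and let $\mathfrak g(\chi)$ be the Gauss sum. Since $p>q$, orthogonality gives
\[
\sum_{r\bmod q}\Bigl|\sum_{p\in\cP}S(r,p;q)e(v\sqrt p)\Bigr|^2=q\sums_{h\bmod q}\Bigl|\sum_{p\in\cP}e\Bigl(\frac{hp}q+v\sqrt p\Bigr)\Bigr|^2=\frac q{\varphi(q)}\sum_{\chi\bmod q}|\mathfrak g(\chi)|^2|P(\chi,v)|^2.
\]
If $\chi$ has conductor $d$, then $|\mathfrak g(\chi)|^2\le d$. A primitive character modulo $d$ induces characters to at most $2Q/d$ of our moduli. Hence
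\[
\|W_Q\|_K^2\ll1+\frac{1+UQ^{2/3}}Q\int_{-6U}^{6U}\sum_{d\le2Q}\ \sums_{\chi\bmod d}|P(\chi,v)|^2dv.
\]

\smallskip\noindent{\bf Step 3 (The large sieve for primes).} Apply \eqref{gal} with $T=6U$. The primes $p\in\cP$ with $y<\sqrt p\le y+1/(12U)$ lie in an interval of length $Y$. Apply \eqref{bd} to them with $z=2QX^\eta<X/2$, noting that $\log(z/d)\ge\eta\log X$. The last integral is then
\[
\ll U^2\cdot\frac{Y+Q^2X^{2\eta}}{\log X}\cdot\frac{|\cP|}U\ll UV(Y+Q^2X^{2\eta}).
\]
The lemma follows because $U^2Y=K$.
\end{proof}

\begin{lemma}\label{large}
If $\sqrt Y\le Q<2X^2$, then $\|W_Q\|_K^2\ll_\eps KX^{1+\eps}\bigl(\sqrt Y/Q+K^{-1/2}\bigr)$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1 (Preparation).} Write $w(c)=\int\hat w(\zeta)e(\zeta c)\,d\zeta$ for $|c|<1$. The range $|\zeta|>K$ is negligible. By Minkowski's inequality, it suffices to bound $\int_{-3K}^{3K}|T(\xi)|^2d\xi$, where
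\[
T(\xi)=\sum_{p\in\cP}\frac1{2\sqrt p}\sum_{t^2<4p}\Lambda_Q(t^2-4p)\,e\Bigl(\frac{\xi t}{2\sqrt p}\Bigr).
\]
By symmetry we may restrict to $t\ge0$, and we fix the parity $\iota\in\{0,1\}$ of $t$. Put $k_t=\lfloor t^2/4\rfloor$. Let $g(n)=\Lambda_Q(\iota-4n)$ for $1\le n\le X$, and $g(n)=0$ otherwise. Then $t^2-4p=\iota-4(p-k_t)$, and $t^2<4p$ if and only if $p-k_t\ge1$. So the restricted sum is
\[
T(\xi)=\sum_{\substack{0\le t\le2\sqrt X\\t\equiv\iota\ (2)}}\ \sum_{p\in\cP}\frac{g(p-k_t)}{2\sqrt p}\,e\Bigl(\frac{\xi t}{2\sqrt p}\Bigr).
\]
Lemma \ref{trunc} gives
\begin{equation}\label{gnorm}
\|g\|_4^4\ll X^{1+\eps}Q^{-2},\qquad\|g\|_2^2\ll X^{1+\eps}Q^{-1}.
\end{equation}
The term $t=0$ is $O(\|g\|_2)$, which is acceptable. From now on $t\ge1$.

\smallskip\noindent{\bf Step 2 (Reduction to matrix norms).} Apply the Cauchy--Schwarz inequality in $t$, using $\sum1/t\ll\log X$, and substitute $v=\xi t$. Then apply \eqref{gal}. This gives
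\begin{align*}
\int_{-3K}^{3K}|T|^2&\ll\log X\sum_t\int_{|v|\le6K\sqrt X}\Bigl|\sum_{p\in\cP}\frac{g(p-k_t)}{\sqrt p}\,e\Bigl(\frac v{2\sqrt p}\Bigr)\Bigr|^2dv\\
&\ll K^2X\log X\int_\R\sum_t\Bigl|\sum_{p\in\cP(y)}\frac{g(p-k_t)}{\sqrt p}\Bigr|^2dy,
\end{align*}
where $\cP(y)=\{p\in\cP:y<1/(2\sqrt p)\le y'\}$ and $y'=y+1/(12K\sqrt X)$. If $\cP(y)$ is nonempty, it lies in $[n,n+Y]$, where $n=\lfloor(2y')^{-2}\rfloor\in[X/3,X]$. Each such $n$ arises from a set of $y$ of measure $O(X^{-3/2})$.

Let $\mathbf M_n$ be the matrix with entries $g(n+i-k_t)$, with rows indexed by $t$ and columns by $0\le i\le Y$. The last sum over $t$ is $\ll\|\mathbf M_n\|^2Y/X$, where $\|\cdot\|$ is the operator norm. Therefore
\begin{equation}\label{toM}
\int_{-3K}^{3K}|T|^2\ll KX^{-1/2}\log X\sum_{1\le n\le X}\|\mathbf M_n\|^2.
\end{equation}

\smallskip\noindent{\bf Step 3 (A Hankel matrix).} Let $\mathbf H$ be the matrix with entries $g(m+i)$, for $|m|\le X$ and $0\le i\le Y$. By \eqref{gnorm}, its Hilbert--Schmidt norm satisfies $\|\mathbf H\|_{\rm HS}^2\ll X^{1+\eps}Y/Q$. The first formula in \eqref{beta} shows that
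\[
g(n)=\mathbf 1_{[1,X]}(n)\sum_{q<2Q}\ \sums_{h\bmod q}\gamma_{h,q}\,e(hn/q),\qquad\gamma_{h,q}\ll Q^{-3/2}.
\]
The indicator is the Fourier transform of a function on $\R/\Z$ of $L^1$ norm $O(\log X)$. Insert this into a bilinear form $\sum_{m,i}c_mc'_ig(m+i)$, and the variables $m$ and $i$ separate. The Cauchy--Schwarz inequality over $(h,q)$ and two applications of \eqref{als} give
\[
\|\mathbf H\|^2\ll(\log X)^2Q^{-3}(X+Q^2)(Y+Q^2)\ll(\log X)^2\,\frac{X+Q^2}Q.
\]
Let $C(m,m')$ denote the entries of $\mathbf H\mathbf H^*$. Then
\begin{equation}\label{HS}
\sum_{m,m'}|C(m,m')|^2\le\|\mathbf H\|^2\|\mathbf H\|^2_{\rm HS}\ll X^{1+\eps}Y\Bigl(\frac X{Q^2}+1\Bigr).
\end{equation}

\smallskip\noindent{\bf Step 4 (Conclusion).} The entries of $\mathbf M_n\mathbf M_n^*$ are $C(n-k_t,n-k_{t'})$. Each diagonal entry is at most $(Y+1)^{1/2}\|g\|_4^2\ll X^{1/2+\eps}\sqrt Y/Q$. Bounding the off-diagonal part by its Hilbert--Schmidt norm, we get
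\[
\|\mathbf M_n\|^2\ll\frac{X^{1/2+\eps}\sqrt Y}Q+\Bigl(\sum_{t\ne t'}|C(n-k_t,n-k_{t'})|^2\Bigr)^{1/2}.
\]
A given pair $(m,m')$ arises from $O(X^\eps)$ triples $(n,t,t')$ with $t\ne t'$, since $(t'-t)(t'+t)=4(m-m')\ne0$. So the Cauchy--Schwarz inequality in $n$ and \eqref{HS} give
\[
\sum_{1\le n\le X}\|\mathbf M_n\|^2\ll X^{1+\eps}\sqrt Y\Bigl(\frac{\sqrt X}Q+1\Bigr).
\]
Inserting this in \eqref{toM} proves the lemma, since $Y/X=1/K$.
\end{proof}

We now sum over $Q$ in \eqref{decomp} by the triangle inequality.
\begin{itemize}
\item For $Q\le\sqrt YX^{-\eta}$, the last factor in Lemma \ref{small} is bounded. The quantities $(UQ)^{-1/2}$ and $Q^{-1/6}$ have bounded sum over the powers of two with $UQ>1/6$. These $Q$ contribute $O(\sqrt{KV})$.
\item For $\sqrt YX^{-\eta}<Q\le\sqrt YX^\eta$, both $Q$ and $UQ$ exceed $X^{\delta/2-\eta}=X^{19\eta}$, since $U\sqrt Y=\sqrt K$. Lemma \ref{small} gives $\|W_Q\|_K^2\ll KVX^{4\eta-19\eta/3}\le KVX^{-\eta}$.
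\item For $Q>\sqrt YX^\eta$, Lemma \ref{large} gives $\|W_Q\|_K^2\ll KX^{1-\eta/2}$.
\end{itemize}
There are $O(\log X)$ values of $Q$. Hence $\|W\|_K^2\ll KV$, and Proposition \ref{weyl} holds for $K\le X^{1-\delta}$.

\subsection{High frequencies}

Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$, $\hat\psi\ge0$, and $\hat\psi\ge1$ on $[-1,1]$. For a finite real measure $\sigma$ on $[-1,1]$, write $W_\sigma(\xi)=\int\phi(c)e(\xi c)\,d\sigma(c)$ and
\[
\mathcal E(\sigma):=\int_\R\hat\psi(\xi/X)|W_\sigma(\xi)|^2d\xi=\iint X\psi(X(c-c'))\phi(c)\phi(c')\,d\sigma(c)\,d\sigma(c').
\]
Let $\Delta'$ be $\Delta$ with its atom at $0$ removed. By Proposition \ref{known}(iv), that atom has mass $O(\sqrt V)$. We have $\mathcal E(\Delta')=\int F\,d\Delta'$, where
\[
F(c)=\phi(c)\int X\psi(X(c-c'))\phi(c')\,d\Delta'(c').
\]
By Lemma \ref{noncon}, $\Delta'$ has total variation $O((\log X)^4)$ on any interval of length $2/X$. Thus $F\ll X(\log X)^4$ and $F'\ll X^2(\log X)^4$, and Proposition \ref{lip} gives
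\[
\mathcal E(\Delta')\ll X^{2-1/60}(\log X)^4\ll X^{1-\delta}V.
\]
For $X^{1-\delta}\le K\le X$, it follows that $\int_{-K}^K|W|^2\ll\mathcal E(\Delta')+KV\ll KV$.

Finally, let $K\ge X$ and $\sigma=\sum_{p\in\cP}\nu_p$. We have $W=W_\sigma-|\cP|W_{\ST}$, and the second term has square integral $\ll|\cP|^2\ll XV$ over $\R$. The bound for $\mathcal E(\Delta')$ therefore gives $\mathcal E(\sigma)\ll XV$. Replacing $\hat\psi(\xi/X)$ by $\hat\psi((\xi-\xi_0)/X)$ inserts a factor of modulus one in the double integral defining $\mathcal E(\sigma)$. Since $\sigma$, $\phi$ and $\psi$ are nonnegative, we get $\int_{\xi_0-X}^{\xi_0+X}|W_\sigma|^2\le\mathcal E(\sigma)$ for every $\xi_0$. Covering $[-K,K]$ by $O(K/X)$ such intervals completes the proof of Proposition \ref{weyl}. \qed

\subsection{Proofs of Theorems \ref{arith}(b) and \ref{clt}}

Let $J^+=[u_0,(1+u_1)/2]$, and choose $\phi$ equal to $1$ on a neighbourhood of $\Psi^{-1}(J^+)$. Put $\Delta_x=\sum_{5\le p\le x}(\nu_p-\ST)$ and $V_x=x/(\log x)^2$. Summing Proposition \ref{weyl} over $X=x,x/2,x/4,\dots$ by Minkowski's inequality gives $\int_{-K}^K|W_{\Delta_x}|^2\ll KV_x$ for all $K\ge1$. Let $\Gamma(c)=\int_{(-\infty,c]}\phi\,d\Delta_x$. By Plancherel's theorem and a dyadic decomposition of the frequencies,
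\[
\int_\R|\Gamma(c+h)-\Gamma(c)|^2dc=\int_\R|W_{\Delta_x}(\xi)|^2\Bigl(\frac{\sin\pi h\xi}{\pi\xi}\Bigr)^2d\xi\ll hV_x\qquad(0<h\le2).
\]
Put $\Gamma_1=\Gamma\circ\Psi^{-1}$. Integrating over $h\ll\ell$, and using that $\Psi^{-1}$ is bi-Lipschitz on $J^+$, we obtain
\[
\iint_{u,v\in J^+,\ |u-v|\le\ell}|\Gamma_1(u)-\Gamma_1(v)|^2du\,dv\ll\ell^2V_x.
\]
On the other hand,
\[
|\Gamma_1(u+\ell)-\Gamma_1(u)|^2\le\frac2\ell\int_u^{u+\ell}\bigl(|\Gamma_1(u+\ell)-\Gamma_1(v)|^2+|\Gamma_1(v)-\Gamma_1(u)|^2\bigr)dv.
\]
The left side equals $|\Psi_*\Delta_x(I_u)|^2$ for almost every $u\in J$. Hence $\int_J|\Psi_*\Delta_x(I_u)|^2du\ll\ell V_x$.

By Proposition \ref{known}(i), the measure $M_x-N\,du$ differs from $\Psi_*\Delta_x$ by a measure of total variation $O(\log\log3x)$. This difference contributes $O(\ell(\log\log3x)^2)$ to the integral, and Theorem \ref{arith}(b) follows. Since $\ell V_x\ll\lambda/\log x$, condition (C3) holds, and Proposition \ref{genclt} gives Theorem \ref{clt}. \qed

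\section{Scope and limits}\label{scope}

\begin{enumerate}
\item Katz's question remains open for each fixed curve as $x\to\infty$. Our curves have height at least a large power of $x$, and this is used in Lemma \ref{crt}. The constant $C(r,\eps)$ of Theorem \ref{gaps} comes from a compactness argument, and we have not made it explicit.
\item Theorem \ref{arith}(b) controls the bias in almost all intervals of a given length, including a fixed length. It gives no conclusion for a prescribed interval. At small scales some intervals must be excluded, because of the atom at $1/2$.
\item Section \ref{frame} uses nothing about the angles except periodicity in $(a,b)$ and conditions (C1)--(C3). The verification of these conditions depends on the integrality of the traces and on the class number formula. We know no substitute for Kloosterman angles, so the problem of sharp statistics for that family, raised in \cite{PST}, is not addressed here.
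\end{enumerate}

\section{Notation}\label{notation}

We write $e(t)=e^{2\pi it}$ and $\hat w(\xi)=\int w(c)e(-\xi c)\,dc$. Inside estimates, $\eps$ is an arbitrarily small positive number that may change from line to line. A starred sum runs over reduced residues or over primitive characters.

\medskip
\noindent\begin{tabular}{@{}ll}
$N$, $\lambda$ & $\pi(x)$ and $\ell\pi(x)$\\
$\langle\cdot\rangle$, $\E$ & average over $\Fam$, and expectation in the independent model\\
$\rho_p$, $M_x$ & distribution of $u_E(p)$, and the sum of these over $p\le x$\\
$\nu_p$, $\ST$ & class number measure and Sato--Tate measure on $[-1,1]$\\
$\Psi$ & the straightening map $c\mapsto\ST([c,1])$\\
$L(s,D)$, $\beta_q$ & see \eqref{zagier} and \eqref{beta}\\
$L_Q$, $\Lambda_Q$ & truncation of $L(1,D)$, and its dyadic pieces\\
$W$, $V$ & Weyl sum of Proposition \ref{weyl}, and $X/(\log X)^2$
\end{tabular}

\begin{thebibliography}{BGHT}
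\bibitem[BP]{BP} S. Baier and N. Prabhu, \emph{Moments of the error term in the Sato--Tate law for elliptic curves}, J. Number Theory 194 (2019), 44--82.
\bibitem[BPS]{BPS} S. Baier, N. Prabhu and K. Sinha, \emph{Central limit theorems for elliptic curves and modular forms with smooth weight functions}, J. Math. Anal. Appl. 485 (2020), 123709.
\bibitem[BZ]{BZ} S. Baier and L. Zhao, \emph{The Sato--Tate conjecture on average for small angles}, Trans. Amer. Math. Soc. 361 (2009), 1811--1832.
\bibitem[BS]{BS} B. Balasubramanyam and K. Sinha, \emph{Pair correlation statistics for Sato--Tate sequences}, J. Number Theory 202 (2019), 107--140; arXiv:1809.10863.
\bibitem[BaSh]{BaSh} W. D. Banks and I. E. Shparlinski, \emph{Sato--Tate, cyclicity, and divisibility statistics on average for elliptic curves of small height}, Israel J. Math. 173 (2009), 253--277.
\bibitem[BGHT]{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. 47 (2011), 29--98.
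\bibitem[Bi]{Bi} B. J. Birch, \emph{How the number of points of an elliptic curve over a fixed prime field varies}, J. London Math. Soc. 43 (1968), 57--60.
\bibitem[Bo]{Bo} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18 (1974).
\bibitem[By]{By} V. A. Bykovskii, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, Zap. Nauchn. Sem. POMI 212 (1994), 56--70.
\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008), 1--181.
\bibitem[DKS]{DKS} C. David, D. Koukoulopoulos and E. Smith, \emph{Sums of Euler products and statistics of elliptic curves}, Math. Ann. 368 (2017), 685--752.
\bibitem[FM]{FM} \'E. Fouvry and M. R. Murty, \emph{On the distribution of supersingular primes}, Canad. J. Math. 48 (1996), 81--104.
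\bibitem[Ga]{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.
\bibitem[Ki]{Ki} T. Kimura, \emph{A refinement of Sato--Tate conjecture}, arXiv:2101.05193.
\bibitem[KR]{KR} P. Kurlberg and Z. Rudnick, \emph{The distribution of spacings between quadratic residues}, Duke Math. J. 100 (1999), 211--242.
\bibitem[MS]{MS} J. Mahajan and K. Sinha, \emph{Higher moments of the pair correlation function for Sato--Tate sequences}, J. Number Theory 257 (2024), 24--97.
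\bibitem[MP]{MP} M. R. Murty and N. Prabhu, \emph{The error term in the Sato--Tate theorem of Birch}, Bull. Aust. Math. Soc. 100 (2019), 27--33.
\bibitem[PST]{PST} S. Pai, K. Sinha and N. Thakkar, \emph{Central limit theorems for Frobenius, Hecke and Kloosterman angles}, arXiv preprint, November 2026.
\bibitem[PY]{PY} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023), 1879--1960.
\bibitem[SV]{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences II}, Ann. Inst. Fourier 27 (1977), 1--30.
\bibitem[SY]{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013), 105--120.
\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021), 107529; arXiv:1906.07717.
\bibitem[Za]{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627, Springer, 1977, 105--169.
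\end{thebibliography}

\end{document}
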